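\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Optimal Feshbach Cooling of Fermions at Finite Yield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far an ideal trapped Bose-Fermi mixture can be cooled by $n$ cycles of Feshbach sweeps and species-selective removal, when a fixed fraction $Y$ of the fermions must survive. In harmonic traps the optimum is $\ln(T_{\rm F}/T)\sim\rho\,[\ln(1/Y)]^{2/3}n^{1/3}$ from any initial temperature, where $\rho\geq1$ is the mismatch of the atomic and molecular trap frequencies. Arbitrarily deep degeneracy is thus compatible with arbitrarily small loss. If the molecules are confined to planes the optimal cooling at fixed yield is exponential in $n$, and in tubes it is doubly exponential. In each case we construct a cycle and prove a matching bound.
\end{abstract}

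\maketitle

{\bf Introduction}--A Feshbach resonance allows entropy to be moved reversibly between atoms and molecules~\cite{Equil}, and a gas can be cooled by discarding the component that holds it. Carr, Chiaramonte and Holland proposed such a cycle for fermions in two spin states~\cite{Carr}. They retain bosonic molecules, whose entropy vanishes rapidly with the temperature $T$, so their gain grows from one cycle to the next. Spin distillation of condensates works similarly~\cite{Naylor}. For a single fermionic state mixed with bosons the problem is harder, because the retained gas is always a Fermi sea. Morales, Nygaard, Williams and Clark found a cycle for this case~\cite{Morales}. It lowers the ratio of $T$ to the Fermi temperature $T_{\rm F}$ by a fixed factor per cycle. The atom number falls faster, however, and a tenfold gain costs about 99\% of the sample.

Other methods move entropy into a spatial reservoir~\cite{Reservoir}, into a heavy species that is repeatedly depleted~\cite{Winograd}, or into a Bose gas. The last has recently given $T/T_{\rm F}\approx0.024$~\cite{Karpov}. A narrow resonance can also act as an evaporation knife~\cite{Mathey}. To our knowledge, the best trade-off between temperature, loss and number of cycles has not been found for cooling by selective removal of fermions.

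Here we solve that problem in the model of Ref.~\cite{Morales}. For the usual ordering of trap frequencies one should form only a few molecules and discard them, keeping the atoms. We obtain the low-temperature optimum for every number of cycles and every yield [Eq.~(\ref{main1})], and the many-cycle optimum from any initial temperature [Eq.~(\ref{main2})]. In two examples the yield for a tenfold gain rises from about 1\% to more than 50\%, with no extra cycles. We then find how the optimum depends on the molecular density of states [Eq.~(\ref{main3})]. The bounds are sharp unattainability laws for this class of cycles. That such laws depend on the spectrum of the coolant is known in a different setting~\cite{Masanes}.

{\bf Equilibrium theory}--The mixture consists of ideal gases of fermionic atoms ($f$), bosonic atoms ($b$) and fermionic molecules ($m$), treated semiclassically in the thermodynamic limit. We set $\hbar=k_{\rm B}=1$. The total numbers of fermions and bosons are $N=N_f+N_m$ and $B=N_b+N_m$, with $B_0\geq N_0$ initially. Our figure of merit is $s=S/N$, where $S$ is the entropy of all three components.

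A fermionic component $k$ has $A_kE^{a_k}$ states within energy $E$ of its lowest level, so its Fermi energy is $E_k(N_k)=(N_k/A_k)^{1/a_k}$. A harmonic trap of mean frequency $\bar\omega_k$ has $a_k=3$ and $A_k=1/(6\bar\omega_k^3)$. Both atomic species are always trapped harmonically. We write $a_m=a$, and for $a=3$ we define
\begin{equation}
r=\bar\omega_f/\bar\omega_m,\qquad \rho=\max(r,1/r).
\end{equation}

Let $F(x)=1/(e^x+1)$ and $h=-F\ln F-(1-F)\ln(1-F)$. At fugacity $e^\eta$ one has $N_k=A_kT^{a_k}\nu$ and $S_k=A_kT^{a_k}\psi$, where
\begin{align}
\nu&=\int_{-\eta}^\infty(\eta+x)^{a_k}[-F'(x)]\,dx,\\
\psi&=a_k\int_{-\eta}^\infty(\eta+x)^{a_k-1}h(x)\,dx.\label{psi}
\end{align}
Eliminating $\eta$ gives
\begin{equation}
S_k(T,N_k)=N_k\,\phi_{a_k}\big(T/E_k(N_k)\big).\label{phi}
\end{equation}
The function $\phi_a(t)$ is continuous and increasing. It behaves as $a\pi^2t/3$ for $t\to0$ and as $a\ln t$ for $t\to\infty$~\cite{Pathria}. At fixed $T$, the entropy per particle therefore grows without limit as a component is diluted.

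For $a_k=3$ we need an estimate that holds at any dilution. The even function $-F'$ has zeroth, second and fourth moments $1$, $\pi^2/3$ and $7\pi^4/15$. The even function $h$ has zeroth and second moments $\pi^2/3$ and $7\pi^4/45$. For $\eta\geq0$, Jensen's inequality gives
\begin{gather*}
\eta^2\leq\nu^{2/3}\leq\Big[\int_{-\infty}^{\infty}(\eta+x)^4(-F')\,dx\Big]^{1/2}\leq\eta^2+\pi^2,\\
\pi^2\eta^2\leq\psi\leq\pi^2\eta^2+7\pi^4/15.
\end{gather*}
For $\eta<0$, both $\psi$ and $\pi^2\nu^{2/3}$ lie in $[0,\pi^4]$ by monotonicity. Hence, for all $T$ and $N_k$,
\begin{equation}
|S_k-S_k^0|\leq\pi^4A_kT^3,\quad S_k^0=\pi^2A_k^{1/3}N_k^{2/3}T.\label{lin}
\end{equation}
The bosons, whether condensed or not, satisfy
\begin{equation}
0\leq S_b\leq(2\pi^4/45)(T/\bar\omega_b)^3.\label{bose}
\end{equation}
A dissociated gas thus has $T/T_{\rm F}=s/\pi^2+O(s^3)$.

{\bf Adiabatic sweep and removal}--Let $\epsilon_{\rm res}$ be the energy of the molecular level. At fixed $S$, $N$ and $B$, the motional energy $W(N_m)$ is strictly convex, and equilibrium minimizes $W+\epsilon_{\rm res}N_m$. A slow sweep to $\epsilon_{\rm res}=-W'(N_m)$ therefore produces any desired $N_m$ between $0$ and $\min(N,B)$.

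We optimize over cycles with two stages. The first is any process that conserves $N$, does not lower $S$, and leaves the three gases at a common temperature $T$. It need not be reversible or reach chemical equilibrium, and it may add fresh bosons. In the second stage each particle of species $k$ is kept with a probability $\tau_k\in[0,1]$ that is independent of its motion. Primes denote values after removal.

Removal multiplies each mean occupation by $\tau_k$. The entropy of a mode is concave in its occupation and vanishes at zero, so
\begin{equation}
S'\geq\sum_k\tau_kS_k,\label{thin}
\end{equation}
with equality if each $\tau_k$ is 0 or 1. For a yield $Y=e^{-L}$ with $0<L<\infty$, we seek
\begin{equation}
\Lambda_n=\sup\,\ln(s_0/s_n),
\end{equation}
taken over all sequences of $n$ cycles with $N_n\geq YN_0$.

Below, $c$ and $C$ denote positive constants that may change from line to line. They depend on the traps, $N_0$, $Y$ and an upper bound on $s_0$, but not on $n$ or the protocol. For $a=3$, scaling shows that the traps and $N_0$ enter our final error bounds only through the frequency ratios.

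By Eqs.~(\ref{phi}) and (\ref{thin}), $s'$ is at least the smaller of the two values $\phi_{a_k}(T/E_k(N_0))$. Every cycle with bounded $s'$ consequently has
\begin{equation}
T\leq Cs',\qquad S'\geq cT.\label{Tbound}
\end{equation}

{\bf Cooling cycle}--Take $a=3$. We call the molecules the coolant if $r\geq1$, and the free fermionic atoms the coolant if $r<1$. The cycle is as follows.

\vspace{0.1cm}
\noindent 1. Sweep $\epsilon_{\rm res}$ adiabatically until the coolant contains a fraction $1-q$ of the fermions.

\noindent 2. Quickly move $\epsilon_{\rm res}$ far to the side on which the other fermionic component is stable, leaving the populations unchanged.

\noindent 3. Remove the coolant before it can convert. Keep the free bosons, and return to step 1.
\vspace{0.1cm}

Step 2 shifts the molecular levels rigidly, and step 3 leaves the other two gases undisturbed. The cycle thus ends in equilibrium, produces no entropy, and preserves $B\geq N$. If only the linear entropies $S_k^0$ are counted, its gain $s/s'$ is
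\begin{equation}
G_\rho(q)=q+\rho\,q^{1/3}(1-q)^{2/3}.\label{G}
\end{equation}
The cycle of Ref.~\cite{Morales} discards the atoms, and the gain derived there is $G_{1/r}(q)$ in our notation.

The function $G_\rho$ is strictly concave, with $G_\rho(0)=0$ and $G_\rho(1)=1$. With $w=(1-q)/q$ and $v=\rho w^{2/3}$, its maximum lies at $w=2v/(3+v)$ and equals $G_*=1+v/3$. Equivalently,
\begin{equation}
G_*^2(G_*-1)=\frac{4\rho^3}{27},\qquad q_*=\frac{G_*}{3G_*-2}.\label{Gstar}
\end{equation}
The best logarithmic gain for an allowed logarithmic loss $\ell$ is
\begin{equation}
g(\ell)=\ln G_\rho\big(\max(e^{-\ell},q_*)\big).
\end{equation}
Since $G_\rho$ is concave and decreasing on $[q_*,1]$ and $e^{-\ell}$ is convex, $g$ is concave and nondecreasing. For small $\ell$, $g(\ell)=\rho\ell^{2/3}+O(\ell)$.

We run $n$ cycles with $q=\max(e^{-L/n},q_*)$. Then $S$ never increases, so $s'\leq e^Ls_0$. Equations~(\ref{lin}) and (\ref{bose}) give $G_\rho(q)S'/q\leq S+CT^3$, and Eq.~(\ref{Tbound}) gives $T^3\leq Cs_0^2S$. Therefore
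\begin{equation}
\ln(s_0/s_n)\geq n\,g(L/n)-Cns_0^2.\label{lower}
\end{equation}

For a warm gas we use a second rule, which applies to any $a$. Fix $\sigma>s_0$. In step 1 choose $N_m$ so that $S_m=\sigma N_m$, and then discard the molecules. This is the chemical analogue of evaporation with a high cut, which is known to trade time for yield~\cite{Ketterle}.

Such an $N_m$ exists by continuity. Along the adiabat $S_m/N_m$ diverges as $N_m\to0$, and it is below $\sigma$ at $N_m=S/\sigma<N$. The cycle conserves $\sigma N-S$, so it can be repeated indefinitely, and after $j$ cycles
\begin{equation}
N_j\geq N_0(1-s_0/\sigma).\label{loss}
\end{equation}

The retained entropy obeys $S_j\leq C(T+T^3)$ and $S_j\leq S_0$, which imply $T\geq cS_j$. The discarded entropy is $\sigma A_m(T/t_\sigma)^a$, where $\phi_a(t_\sigma)=\sigma$. Hence
\begin{equation}
S_{j-1}\geq S_j+c_\sigma S_j^{\,a}\label{rec}
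\end{equation}
for some $c_\sigma>0$, and $S_j\to0$. At most $1+(u/2)^{1-a}/c_\sigma$ of the $S_j$ lie in $(u/2,u]$. Summing over dyadic intervals, the number of cycles needed to reach $s\leq u$ at fixed $\sigma$ is
\begin{equation}
O(u^{1-a})\ \ (a>1),\qquad O(\ln u^{-1})\ \ (a=1).\label{pre}
\end{equation}

{\bf Optimality}--We now show that no other cycle does better for $a=3$. Consider any cycle, and put $\ell=\ln(N/N')$ and $\delta=1-N'/N$. Define
\begin{equation*}
\bar\sigma=(S_f^0+S_m^0)/N,\qquad U=\tau_fS_f^0+\tau_mS_m^0.
\end{equation*}
We claim that
\begin{equation}
U/N'\geq\bar\sigma e^{-g(\ell)}.\label{claim}
\end{equation}
This is immediate if $\delta=0$ or if one fermionic component is empty. Otherwise label the two components $\pm$, so that $\sigma_\pm=S_\pm^0/N_\pm$ satisfy $\sigma_-\leq\bar\sigma\leq\sigma_+$. With $y=N_+/N$ and $\lambda=(A_+/A_-)^{1/3}\leq\rho$, Eq.~(\ref{lin}) gives
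\begin{equation}
\sigma_-=\frac{\bar\sigma}{G_\lambda(1-y)},\qquad \sigma_+=\frac{\bar\sigma}{G_{1/\lambda}(y)}.
\end{equation}

If $y\leq\delta$, the claim follows from $U/N'\geq\sigma_-$ and $G_\lambda(1-y)\leq e^{g(\ell)}$. If $y>\delta$, note that $G_{1/\lambda}(y)\leq1=G_{1/\lambda}(1)$. Concavity then implies $G_{1/\lambda}(\delta)\leq G_{1/\lambda}(y)$, so
\begin{equation*}
\frac UN\geq\bar\sigma-\delta\sigma_+\geq\bar\sigma\Big[1-\frac{\delta}{G_{1/\lambda}(\delta)}\Big]=\frac{(1-\delta)\bar\sigma}{G_\lambda(1-\delta)}.
\end{equation*}
This proves Eq.~(\ref{claim}).

Equations~(\ref{lin})--(\ref{thin}) give $s\leq\bar\sigma+CT^3$ and $U/N'\leq s'+CT^3$, where $s$ is the value at the start of the cycle. With Eq.~(\ref{Tbound}), every cycle with $s'\leq s_0$ therefore obeys
\begin{equation}
\ln(s/s')\leq g(\ell)+Cs'^2.
\end{equation}
For any $u\leq s_0$, we sum this over the cycles that follow the last index $j$ with $s_j\geq u$. Since $\sum\ell\leq L$ and $g$ is concave and nondecreasing,
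\begin{equation}
\Lambda_n\leq\ln(s_0/u)+n\,g(L/n)+Cnu^2.\label{upper}
\end{equation}
A bounded number of extra boson-only removals per cycle, as used in Ref.~\cite{Morales}, have $\ell=0$ and only change $C$.

Setting $u=s_0$ and comparing with Eq.~(\ref{lower}) gives our first result. For every $n$,
\begin{equation}
\big|\Lambda_n-n\,g(L/n)\big|\leq Cns_0^2.\label{main1}
\end{equation}
Steps 1--3 with constant $q$ are thus optimal in the low-temperature limit.

Next fix any $s_0$ and let $n\to\infty$. With $u=n^{-1/2}$, Eq.~(\ref{upper}) gives $\Lambda_n\leq\rho L^{2/3}n^{1/3}+O(\ln n)$. To attain this, choose $\sigma$ so that the logarithmic loss allowed by Eq.~(\ref{loss}) is a small number $\varepsilon$. By Eq.~(\ref{pre}), $O(n^{4/5})$ cycles bring $s$ below $n^{-2/5}$. We apply Eq.~(\ref{lower}) to the remaining $n-o(n)$ cycles, with allowed loss $L-\varepsilon$. Its error term is $O(n^{1/5})$. Letting $\varepsilon\to0$ after $n\to\infty$, we obtain
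\begin{equation}
\Lambda_n=\rho\,L^{2/3}n^{1/3}\,[1+o(1)]\label{main2}
\end{equation}
for every initial temperature and every yield $Y<1$.

Both results improve with $|\ln r|$. Matched frequencies, the best case considered in Ref.~\cite{Morales}, become the worst case once the coolant is chosen optimally. The earlier cycle also benefits from taking $q$ close to 1. For $r>1$, however, it then needs asymptotically $r^6$ times as many cycles for the same gain and yield.

\begin{table}
\caption{Low-temperature performance for equal atomic polarizabilities, for which $r^2=(m_f+m_b)/2m_f$ in terms of the atomic masses. The cycle of Ref.~\cite{Morales} is run at its best gain per cycle, as proposed there. Entries are evaluations of Eqs.~(\ref{G}) and (\ref{Gstar}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $^{40}$K-$^{87}$Rb & $^6$Li-$^{23}$Na\\ \hline
Frequency ratio $r$ & 1.26 & 1.55\\
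Cycles $n$ & 37 & 64\\
Gain of Ref.~\cite{Morales} & 10.4 & 10.0\\
Yield of Ref.~\cite{Morales} & 1.4\% & 1.3\%\\
Optimal yield, same gain & 53.5\% & 75.9\%\\
Optimal gain, same yield & $3.1\times10^2$ & $4.5\times10^4$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the two cycles at equal $n$. The finite-temperature correction can be made explicit. When molecules are discarded, Eqs.~(\ref{lin}) and (\ref{bose}) give
\begin{equation}
\frac{s}{s'}\geq q\left[1+\frac{rw^{2/3}(1-\pi^2t_m^2)}{1+\pi^2(1+4r_b^3/15)t^2}\right],
\end{equation}
where $t=T/E_f(N')$, $t_m=rt/w^{1/3}$ and $r_b=\bar\omega_f/\bar\omega_b$. The table thus applies when $\pi^2t_m^2\ll1$. Its two optimal yields correspond to $t_m\approx5t$ and $t_m\approx10t$.

{\bf Molecular confinement}--To exceed Eq.~(\ref{main2}) with these operations, one must change the spectrum. Light near a bound-bound transition shifts a closed-channel molecule relative to the atoms, and a standing wave gives it a lattice of its own~\cite{Light}. We therefore keep the atomic traps and let $0<a<3$. A molecular box has $a=3/2$, an array of flat planes has $a=1$, and an array of flat tubes has $a=1/2$. Define
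\begin{equation}
K(N)=\frac{aE_f(N)}{3E_m(N)},\qquad p=1-\frac1a.
\end{equation}
The function $K$ decreases with $N$. When $D\ll N$ molecules are present and both Fermi gases are degenerate, $S_m/S_f$ approaches $K(N)(D/N)^p$. For $a>1$ we also put
\begin{equation}
J=\int_{YN_0}^{N_0}K(N)^{1/p}\,\frac{dN}{N}.
\end{equation}

We first bound $\Lambda_n$ from above for $1\leq a<3$. Let $u=n^{-1/(a-1)}$ for $a>1$, and $u=n^{-1/2}$ for $a=1$. At a cost $O(\ln n)$ we keep only the cycles after the last $s_j\geq u$. They have $T\leq Cu$ and $S'\geq cT$. Since $N$ never increases, it suffices to bound $\sum\ln(S/S')$.

Let $D_k=(1-\tau_k)N_k$ and $R_k=(1-\tau_k)S_k$. By Eq.~(\ref{thin}),
\begin{equation}
\ln\frac S{S'}\leq\ln\Big(1+\frac{R_m}{S'}\Big)+\frac{R_f+R_b}{S'}.\label{split}
\end{equation}
Dilution raises the entropy per particle, so $R_k\leq S_k(T,D_k)$ for $k=f,m$. The last term of Eq.~(\ref{split}) is then at most $C(D_f^{2/3}+T^2)$, and by H\"older's inequality its sum is $O(n^{1/3})$.

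For the first term, fix a small $\varepsilon$ and sort the cycles into three classes. At most $C/\varepsilon$ cycles have $D_f\geq\varepsilon N$. Each contributes $O(1)$, because $\phi_a(t)\leq Ct$ implies $S_m\leq CT$. Cycles with $N_m\geq\varepsilon N$ have $R_m\leq C_\varepsilon TD_m$, so their total is also bounded independently of $n$.

All other cycles retain at least $(1-2\varepsilon)N$ free fermionic atoms, so $S'\geq(1-3\varepsilon)\pi^2NT/E_f(N)$ for large $n$. The limiting forms of $\phi_a$ give
\begin{equation*}
\phi_a(t)\leq(1+\varepsilon)a\pi^2t/3+C_\varepsilon t^a.
\end{equation*}
For $a=1$ the last term can be omitted, since Eq.~(\ref{psi}) gives $\psi\leq\pi^2/3$. For $a>1$ we have $T^{a-1}\leq C/n$. In both cases
\begin{equation}
\frac{R_m}{S'}\leq\frac{1+\varepsilon}{1-3\varepsilon}K(N)\Big(\frac{D_m}N\Big)^p+\frac{C_\varepsilon}n.
\end{equation}

For $a=1$ we use $p=0$ and $K(N)\leq K(YN_0)$. For $a>1$, H\"older's inequality gives
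\begin{equation*}
\sum K\Big(\frac{D_m}N\Big)^p\leq n^{1/a}\Big[\sum K^{1/p}\frac{D_m}N\Big]^p\leq n^{1/a}J^p.
\end{equation*}
The last step holds because $K^{1/p}/N$ decreases and the intervals $[N-D_m,N]$ do not overlap. Letting $\varepsilon\to0$ after $n\to\infty$ yields the leading-order upper bounds $n\ln[1+K(YN_0)]$ and $n^{1/a}J^p$.

Both are attained. For $1<a<3$, choose $1/a<\beta<1/(a-1)$. By Eqs.~(\ref{loss}) and (\ref{pre}), $o(n)$ cycles reach $s\leq n^{-\beta}$ with a loss below $\varepsilon N_0$. Divide the remaining range of $N$ into $n-o(n)$ intervals that contribute equally to $J$, and discard one interval per cycle as molecules. Each $D$ is of order $1/n$, so $T/E_m(D)\leq Cn^{1/a-\beta}\to0$ uniformly. Also $S_b/S_f\to0$. Each cycle then has $\ln(S/S')=(J/n)^p[1+O(\varepsilon)+o(1)]$, as required.

For $a=1$, first discard molecules until $N=(1+2\varepsilon)YN_0$. Next reach $s\leq n^{-2}$ in $O(\ln n)$ cycles, losing at most $\varepsilon YN_0$ fermions. Then discard $D=\varepsilon YN_0/n$ molecules per cycle. Again $T/E_m(D)\to0$, so each cycle has $S/S'\geq1+K((1+2\varepsilon)YN_0)-o(1)$. In both constructions, passing from $S$ to $s$ costs at most $L$.

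Finally let $a<1$. Then $\phi_a(t)/t^a$ is bounded, so $S_m\leq CT^a$ for any $N_m$. By Eq.~(\ref{Tbound}), every cycle with $s'\leq s_0$ has $s\leq Cs'^a$. The numbers $z_j=\max[0,\ln(s_0/s_j)]$ therefore obey $z_j\leq z_{j-1}/a+C$, which gives $\Lambda_n\leq Ca^{-n}$.

Conversely, run the fixed-$\sigma$ cycle with $\sigma=s_0/(1-Y)$. Its yield is at least $Y$. With $S_*=c_\sigma^{1/(1-a)}$, Eq.~(\ref{rec}) implies
\begin{equation}
S_j/S_*\leq(S_{j-1}/S_*)^{1/a}.
\end{equation}
Since $S_j\to0$, finitely many cycles bring $S_j$ below $S_*/e$. Hence $\Lambda_n\geq ca^{-n}$ for large $n$, with $c$ depending on $s_0$.

Collecting the three cases, for every $s_0$ and every $Y<1$ we have, as $n\to\infty$,
\begin{equation}
\Lambda_n=\begin{cases}
J^{1-1/a}\,n^{1/a}\,[1+o(1)], & 1<a<3,\\[2pt]
n\ln[1+K(YN_0)]\,[1+o(1)], & a=1,\\[2pt]
\exp[\,n\ln(1/a)+O(1)], & 0<a<1.
\end{cases}\label{main3}
\end{equation}
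With the molecules in flat tubes, each cycle squares $T/T_{\rm F}$ up to a constant factor, while the total loss stays below any prescribed fraction. In contrast to Ref.~\cite{Carr}, the retained gas remains a Fermi sea with entropy linear in $T$.

{\bf Conclusion}--Heteronuclear Feshbach cycles can bring an ideal Fermi gas arbitrarily close to zero entropy at any yield below unity. The optimal rate is a stretched exponential in harmonic traps, and it becomes exponential or doubly exponential when the molecules are confined to planes or tubes. The bounds cover species-selective removal from a thermalized mixture. They do not cover selection by energy or position, or gapped target states~\cite{Reservoir,Mathey}.

As in Ref.~\cite{Morales}, we count cycles rather than elapsed time, and we neglect interactions and inelastic processes. In a real sample the scaling laws will end when $T$ reaches the level spacing or the tunneling energy between tubes or planes, or when heating from particle loss~\cite{Timmermans} or light scattering balances the cooling.

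\begin{thebibliography}{99}

\bibitem{Equil} J. E. Williams, N. Nygaard, and C. W. Clark, arXiv:cond-mat/0406617; S. Watabe and T. Nikuni, arXiv:0710.2377.

\bibitem{Carr} L. D. Carr, R. Chiaramonte, and M. J. Holland, arXiv:cond-mat/0405459; see also L. D. Carr, G. V. Shlyapnikov, and Y. Castin, arXiv:cond-mat/0308306.

\bibitem{Naylor} B. Naylor {\it et al.}, arXiv:1505.05098.

\bibitem{Morales} M. A. Morales, N. Nygaard, J. E. Williams, and C. W. Clark, arXiv:cond-mat/0408328.

\bibitem{Reservoir} L. Viverit, S. Giorgini, L. P. Pitaevskii, and S. Stringari, arXiv:cond-mat/0005517; T.-L. Ho and Q. Zhou, Proc. Natl. Acad. Sci. U.S.A. {\bf 106}, 6916 (2009); J.-S. Bernier {\it et al.}, Phys. Rev. A {\bf 79}, 061601 (2009).

\bibitem{Winograd} E. A. Winograd, R. Chitra, and M. J. Rozenberg, arXiv:1212.1403.

\bibitem{Karpov} K. Karpov, J. Auch, E. Heidt, F. Kiesel, A. De Martino, and C. Gro{\ss}, arXiv:2607.15616. For a review of earlier methods see R. Onofrio, Phys. Usp. {\bf 59}, 1129 (2016).

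\bibitem{Mathey} L. Mathey, E. Tiesinga, P. S. Julienne, and C. W. Clark, arXiv:0903.2568; M. Nuske, E. Tiesinga, and L. Mathey, arXiv:1412.8473.

\bibitem{Masanes} L. Masanes and J. Oppenheim, arXiv:1412.3828.

\bibitem{Pathria} R. K. Pathria, {\it Statistical Mechanics}, 2nd ed. (Butterworth-Heinemann, Oxford, 1996).

\bibitem{Ketterle} W. Ketterle and N. J. van Druten, Adv. At. Mol. Opt. Phys. {\bf 37}, 181 (1996).

\bibitem{Light} D. M. Bauer, M. Lettner, C. Vo, G. Rempe, and S. D\"urr, Nature Phys. {\bf 5}, 339 (2009); Y.-C. Zhang, W.-M. Liu, and H. Hu, arXiv:1404.6622.

\bibitem{Timmermans} E. Timmermans, Phys. Rev. Lett. {\bf 87}, 240403 (2001).

\end{thebibliography}

\end{document}
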